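# A Short Proof of the Optimal Rate for Demixing Nonparametric Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ groups of about $N$ samples are drawn from unknown convex combinations of $K$ smooth densities on $\mathbb R^d$. Fan, Ke and Shi (2026) proposed a topic-weighted kernel estimator of these densities, gave a perturbation bound for it, and derived the minimax rate $K\{K/(Nn)\}^{2\beta/(2\beta+d)}$. We give a short proof of the perturbation bound, the upper bound and the lower bound. The perturbation bound follows from one exact identity and moment bounds for averages over pairs of samples. The topic modeling step is analyzed directly from the eigenvector equation, without entrywise eigenvector theory. The argument allows $K$ to grow faster than before and needs only two samples per group.

## 1. Introduction

Grouped data are often mixtures of a few shared sources: documents mix topics, and contaminated samples mix base distributions. In the nonparametric version of this problem, we observe independent samples

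$$X_{ij}\sim f_i=\sum_{k=1}^K\pi_i(k)g_k,\qquad 1\le i\le n,\quad 1\le j\le N_i, \tag{1.1}$$

where $g_1,\dots,g_K$ are unknown densities on $\mathbb R^d$ and the $\pi_i$ are unknown probability vectors. The target is $g=(g_1,\dots,g_K)'$, and the loss is

$$\ell(\hat g,g)=\min_{\text{permutations }\sigma}\ \sum_{k=1}^K\int(\hat g_{\sigma(k)}-g_k)^2 .$$

Austern et al. (2025) reduced this problem to topic modeling by binning the samples. Their rate is optimal, up to logarithms, for smoothness $\beta\le1$. Fan, Ke and Shi (2026), henceforth FKS, used the fitted topic model to weight a kernel estimator and obtained the optimal rate for all $\beta>0$. Theirs is the only earlier proof that we know of.

### 1.1 Why the existing proof is long

FKS compare their estimator with two intermediate ones. The comparisons use separate results for U-statistics and U-processes, two net arguments, and several matrix-inverse expansions. The topic matrix is estimated by Topic-SCORE (Ke and Wang, 2024a). To bound its error, FKS track the dependence on $K$ through the entrywise eigenvector analysis of Ke and Wang (2024b).

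### 1.2 A shorter argument

Our proof rests on three observations.

- The estimator solves a linear moment equation, as in instrumental-variable regression. Its error therefore has a closed form, given in (4.4), and no intermediate estimator is needed.
- The noise terms are averages of Hilbert-space-valued functions over pairs of samples. One Bernstein inequality covers them, and no nets are needed.
- The Topic-SCORE embedding is a linear image of the row-normalized co-occurrence matrix. The rows of that matrix lie near a simplex (Arora et al., 2013), and a linear map preserves this structure. We never compare empirical eigenvectors with population eigenvectors.

The estimator and the pure-membership design of the lower bound are due to FKS. The reduction to disjoint pairs is due to Hoeffding (1963), and FKS also use it. Utpala and Sriperumbudur (2022) give a Hilbert-space Bernstein inequality for U-statistics of i.i.d. data. The explicit leading eigenvector in Section 2.2 is familiar from correspondence analysis.

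Beyond textbook facts, we quote three results: an inequality of Pinelis, the robustness of successive projection, and Assouad's lemma. Each is stated where it is used. No lemma of FKS is used.

### 1.3 Organization and notations

Section 2 describes the estimator. Section 3 states the results and compares their hypotheses with those of FKS, some of which need correction. Sections 4 and 5 prove the upper and lower bounds. The appendix treats the choice of bins.

We assume $N_i\ge2$ and $N_i\asymp N$, and write $\nu=Nn$. All bounds are for sufficiently large $\nu$. Constants $c,C>0$ depend only on $d$, the kernel, and the constants in the assumptions. The symbol $\|\cdot\|$ denotes the Euclidean norm, the spectral norm, or, for a vector of functions, the $L^2$ norm. We write $\|A\|_F$ for the Frobenius norm and $|A|_1=\sum_{m,k}|A_{mk}|$.

## 2. The Topic-Weighted Kernel Estimator

### 2.1 The estimator as a function of two pair averages

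Fix a partition $\mathcal B_1,\dots,\mathcal B_M$ of $\mathbb R^d$. Let $u(y)=e_m$ for $y\in\mathcal B_m$, and define

$$G_{mk}=\int_{\mathcal B_m}g_k,\qquad \Pi=[\pi_1,\dots,\pi_n]'.$$

For a product kernel $\mathcal K_h(x)=\prod_jh_j^{-1}\mathcal K_j(x_j/h_j)$, put $\kappa(y)=\mathcal K_h(\cdot-y)\in L^2$ and $\bar h=h_1\cdots h_d$. The *pair average* of a function $\psi(y,z)$ is

$$\mathbb U\psi=\frac1n\sum_{i=1}^n\frac1{N_i(N_i-1)}\sum_{j\ne l}\psi(X_{ij},X_{il}).$$

Let

$$\widehat P=\mathbb U[u(z)u(y)']\in\mathbb R^{M\times M},\qquad \hat s=\mathbb U[u(z)\kappa(y)]\in(L^2)^M .$$

These are $T/n$ and $S(x)\mathbf 1_n/n$ in the notation of FKS. Given an estimate $\widehat G$ of $G$ whose columns are probability vectors, the estimator is

$$\hat g=\widehat G'\widehat G\,A^{-1}\widehat G'\hat s,\qquad A=\widehat G'\widehat P\widehat G. \tag{2.1}$$

If $\lambda_{\min}(A)<K/(M\log\nu)^2$, we replace $A$ by its positive part plus the ridge $(K/M^2)I$. Thus $\|A^{-1}\|\le(M\log\nu)^2/K$ always holds.

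### 2.2 Topic-SCORE

Let $\hat p=\widehat P\mathbf 1$ and $\widehat D=\operatorname{diag}(\hat p)$.

1. Let $\widehat\Lambda$ be the diagonal matrix of the $K$ largest eigenvalues of $\widehat D^{-1/2}\widehat P\widehat D^{-1/2}$, with orthonormal eigenvectors $\widehat\Xi$. This matrix is similar to a stochastic matrix, so we may take $\hat\xi_1=\widehat D^{1/2}\mathbf 1$. Put $\widehat R=\operatorname{diag}(\hat\xi_1)^{-1}\widehat\Xi=\widehat D^{-1/2}\widehat\Xi$.
2. Apply successive projection to the rows of $\widehat R$: pick the longest row, project all rows onto its orthogonal complement, and repeat until $K$ rows are picked. Let $\widehat V$ consist of the corresponding original rows.
3. Set the negative entries of $\widehat R\widehat V^{-1}$ to zero and rescale its rows to sum to one, which gives $\widehat\Theta$. Rescale the columns of $\widehat D\widehat\Theta$ to sum to one, which gives $\widehat G$.

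If a step is undefined, output uniform columns.

FKS state Step 1 as a singular value decomposition of the normalized count matrix. When $N_i\equiv N$, the case written out in their proof, the Gram matrix of that matrix is

$$(1-N^{-1})\widehat D^{-1/2}\widehat P\widehat D^{-1/2}+N^{-1}I,$$

so the two descriptions agree. For unequal $N_i$, we use the version above.

## 3. Main Results

### 3.1 Regularity conditions

Fix $\beta_1,\dots,\beta_d>0$, $L>0$ and $c_1\in(0,1/4]$. Let $r_j$ be the largest integer strictly below $\beta_j$, and define $\beta$ by $d/\beta=\sum_j1/\beta_j$.

**Assumption 1 (Nikol'ski smoothness).** For all $k$, $j$ and $t\in\mathbb R$,

$$\|\partial_j^{r_j}g_k(\cdot+te_j)-\partial_j^{r_j}g_k\|\le L|t|^{\beta_j-r_j}.$$

Each $\mathcal K_j$ is bounded, integrates to one, has vanishing moments of orders $1,\dots,r_j$, and satisfies $\int(1+|v|^{\beta_j})|\mathcal K_j(v)|\,dv<\infty$.

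**Assumption 2 (conditioning).** The eigenvalues of $\Sigma=(K/n)\Pi'\Pi$ and of $(M/K)G'G$ lie in $[c_1,1/c_1]$. Moreover, $\|\Pi'\mathbf 1\|_\infty\le n/(c_1K)$ and $\|G\mathbf 1\|_\infty\le K/(c_1M)$.

**Assumption 3 (anchor bins).** Every entry of $G\mathbf 1$ is at least $c_1K/M$. For each $k$, some row of $G$ is nonzero in column $k$ only.

### 3.2 A perturbation bound

**Theorem 1.** *Let Assumptions 1–2 hold, with $M^2\log\nu=o(\nu)$ and $\nu\bar h\ge K$. Let $\widehat G$ depend on the data in any way. Suppose that, up to a permutation of its columns, one of the following holds for a deterministic sequence $\delta$.*

*(a) $M\delta^2=o(K)$, and $|\widehat G-G|_1\le\delta$ with probability $1-O(\nu^{-5})$.*

*(b) $M\delta^2=o(1)$ and $M\le\nu\bar h$. With probability $1-O(\nu^{-5})$, $\widehat G$ is obtained by rescaling the columns of some matrix $\check G$ with $\|\check G-G\|\le\delta$.*

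*Then*

$$\mathbb E\,\ell(\hat g,g)\le CK\Big(\sum_jh_j^{2\beta_j}+\frac K{\nu\bar h}+\frac MK\delta^2+\frac{K^2}\nu\Big).$$

Case (a) is the main technical theorem of FKS (their Section 4.2) together with its multivariate extension. Our restrictions on $M$ and $h$ are slightly weaker. Case (b) is the form needed for Topic-SCORE.

### 3.3 The rate of convergence

**Theorem 2.** *Let Assumptions 1–3 hold, with $KM^2\log\nu=o(\nu)$ and $M\le\nu\bar h$. If $\widehat G$ is given by Topic-SCORE, then*

$$\mathbb E\,\ell(\hat g,g)\le CK\Big(\sum_jh_j^{2\beta_j}+\frac K{\nu\bar h}+\frac{M^2\log\nu}\nu\Big).$$

*In particular, let $M\asymp K\log\nu$, $h_j^{\beta_j}\asymp(K/\nu)^{\beta/(2\beta+d)}$, and*

$$K=O(\nu^\alpha)\quad\text{for some}\quad\alpha<\min\Big\{\frac13,\frac d{2\beta+2d}\Big\}. \tag{3.1}$$

*Then $\mathbb E\,\ell(\hat g,g)\le CK(K/\nu)^{2\beta/(2\beta+d)}$.*

As in FKS, this result requires properly chosen bins. Let $S_k$ be the anchor region where $g_k>0$ and all other densities vanish, and let $\bar g=K^{-1}\sum_kg_k$.

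**Lemma 1.** *If $\int_{S_k}g_k\ge a>0$ for all $k$ and $M\ge CK/a$, then some partition satisfies the conditions on $G$ in Assumptions 2–3, with $c_1$ depending on $a$. If $d=1$ and each $S_k$ contains an interval of $g_k$-mass at least $a$, then every partition into intervals of $\bar g$-mass $\asymp1/M$ does.*

Such an $a$ exists for any fixed $g$ whose anchor regions have positive Lebesgue measure.

### 3.4 A matching lower bound

**Theorem 3.** *For every $K\le\min(n,M)$, there is a partition into $M$ bins such that*

$$\inf_{\hat g}\ \sup_{(g,\Pi)}\ \mathbb E\,\ell(\hat g,g)\ge cK(K/\nu)^{2\beta/(2\beta+d)},$$

*where the supremum is over all parameters satisfying Assumptions 1–3.*

For $d=1$, the bins can be learned from the data. This gives a minimax statement that does not refer to them.

**Corollary 1.** *Let $d=1$ and $N_i\ge3$, assume (3.1), and fix $a\in(0,1]$. Consider all $(g,\Pi)$ such that Assumption 1 holds, $\Pi$ satisfies Assumption 2, and each $S_k$ contains an interval of $g_k$-mass at least $a$. The minimax risk over this class is of order $K(K/\nu)^{2\beta/(2\beta+1)}$.*

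### 3.5 Comparison with the statements of FKS

Assumptions 2–3 are the conditions under which FKS carry out their analysis. Their printed statements differ from ours in five ways.

1. **The ridge.** FKS add the ridge without taking a positive part. Since $\widehat P$ need not be positive semidefinite, their matrix can be singular. The two estimators agree outside an event of probability $O(\nu^{-5})$.

2. **The Gram condition.** Their rate theorems assume $\lambda_{\min}(K^{-1}\int gg')\ge c$. Smoothness gives $\|g_k\|\le C$ (Lemma 2), so this condition forces $K$ to be bounded. We do not need it.

3. **The anchor condition.** They bound the Lebesgue measure of $S_k$ from below, rather than its mass. This cannot give a uniform rate. Take four smooth densities $\phi_1,\phi_2,\rho_1,\rho_2$ with disjoint supports, and let half of the $\pi_i$ equal $(q,1-q)$ and half equal $(1-q,q)$. Compare $g_k=\phi_k$, $q=2/3$, with
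$$g_k=(1-a)\big(\tfrac34\phi_k+\tfrac14\phi_{3-k}\big)+a\rho_k,\qquad q=5/6 .$$
Both models have anchor regions of fixed Lebesgue measure. As $a\to0$, their base densities stay apart, while their $f_i$ are within $a$ in total variation. Hence no estimator is uniformly consistent, and some dependence on the anchor mass is necessary.

4. **The range of $K$.** Up to logarithms, their bound on $K$ is the maximum of $\nu^{1/4}$ and $\nu^{d/(4\beta+3d)}$. Their introduction states an exponent below $1/4$, which corresponds to the minimum. Condition (3.1) strictly contains the second range for every $\beta$. It contains the first when $\beta<d$, and we do not claim it otherwise. By item 2, the distinction is immaterial under their printed hypotheses.

5. **Multivariate smoothness.** For $d>1$, we use the standard coordinatewise Nikol'ski class in place of their mixed-derivative formulation.

## 4. Proof of the Minimax Upper Bound

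### 4.1 Preliminaries

Let $g_h=\mathcal K_h*g$. The first lemma is the classical bias bound.

**Lemma 2.** *Under Assumption 1, $\|\mathcal K_h*g_k-g_k\|\le C\sum_jh_j^{\beta_j}$ and $\|g_k\|\le C$. In particular, $\|g_h\|\le C\sqrt K$.*

*Proof.* By Taylor's formula with integral remainder and Minkowski's inequality, $g_k(\cdot+te_j)$ is within $L|t|^{\beta_j}$ in $L^2$ of its Taylor polynomial of degree $r_j$ in $t$. Put $t=-h_jv$ and integrate against $\mathcal K_j(v)$. This shows that smoothing in coordinate $j$ moves $g_k$ by at most $Ch_j^{\beta_j}$. The $d$ smoothing operators are bounded on $L^2$, so telescoping gives the first claim.

For the second claim, take all $h_j=1$ and use $\|\mathcal K_h*g_k\|\le\|\mathcal K_h\|$. The third follows from Young's inequality. ∎

Next, split group $i$ into $\lfloor N_i/2\rfloor$ disjoint pairs, each with weight $1/(n\lfloor N_i/2\rfloor)$. List all these pairs as $(y_a,z_a)$, with weights $\omega_a\le C/\nu$, and put

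$$\mathbb U^\circ\psi=\sum_a\omega_a\psi(y_a,z_a).$$

All the $y_a$ and $z_a$ are independent. Averaging $\mathbb U^\circ\psi$ over relabelings within groups gives $\mathbb U\psi$. By Jensen's inequality,

$$\mathbb EF(\mathbb U\psi)\le\mathbb EF(\mathbb U^\circ\psi)\qquad\text{for every continuous convex }F. \tag{4.1}$$

**Lemma 3.** *Let $\psi$ take values in a separable Hilbert space, with $\|\psi\|\le b$ and $\mathbb E\,\mathbb U\|\psi\|^2\le\sigma^2$. Then $\mathbb E\|\mathbb U\psi-\mathbb E\mathbb U\psi\|^2\le C\sigma^2/\nu$. Moreover, with probability at least $1-2\nu^{-6}$,*

$$\|\mathbb U\psi-\mathbb E\mathbb U\psi\|\le C\big(\sigma\sqrt{\log\nu/\nu}+b\log\nu/\nu\big).$$

*Proof.* The centered summands $v_a$ of $\mathbb U^\circ\psi$ are independent, with $\|v_a\|\le Cb/\nu$ and $\sum_a\mathbb E\|v_a\|^2\le C\sigma^2/\nu$. The first claim follows from (4.1).

For independent, bounded, centered vectors in a separable Hilbert space and $\lambda>0$,

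$$\mathbb E\cosh\Big(\lambda\Big\|\sum_av_a\Big\|\Big)\le\prod_a\mathbb E\big(e^{\lambda\|v_a\|}-\lambda\|v_a\|\big)$$

(Pinelis and Sakhanenko, 1985; see the proof of Theorem 3.2 in Pinelis, 1994). Since $e^x-x\le1+x^2$ on $[0,1]$, the right side is at most $\exp(C\lambda^2\sigma^2/\nu)$ for $\lambda\le c\nu/b$. Apply (4.1) and Markov's inequality with $\lambda=\min\{\sqrt{\nu\log\nu}/\sigma,\ c\nu/b\}$. ∎

### 4.2 An exact decomposition of the error

Let $\Omega=\Pi'\Pi/n$, $w=\Pi'\mathbf 1/n$ and $p=Gw$. Since $w_k\ge\Omega_{kk}$, Assumption 2 gives $w_k\asymp1/K$ and $p_m\le C/M$. Independence within groups gives

$$P:=\mathbb E\widehat P=G\Omega G',\qquad \mathbb E\hat s=G\Omega g_h,\qquad \mathbb E\hat p=p .$$

Rescale by setting

$$\Gamma=\sqrt{M/K}\,G,\qquad Z=M(\widehat P-P),\qquad \eta=\sqrt{MK}\,(\hat s-\mathbb E\hat s).$$

The singular values of $\Gamma$ and $\Sigma$ are of order one, and

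$$M\widehat P=\Gamma\Sigma\Gamma'+Z,\qquad \sqrt{MK}\,\hat s=\Gamma\Sigma g_h+\eta. \tag{4.2}$$

For an $M\times K$ matrix $B$, define

$$H=B'(M\widehat P)B,\qquad \Phi(B)=B'B\,H^{-1}B'\sqrt{MK}\,\hat s .$$

When no ridge is added, $\hat g=\Phi(\sqrt{M/K}\,\widehat G)$. Also, $\Phi(BQ)=Q'\Phi(B)$ for every invertible $Q$.

**Lemma 4.** *Let $\Delta=B-\Gamma$. If $\|\Delta\|$ and $\|Z\|$ are below a sufficiently small constant, then $H\succeq cI$ and*

$$\|\Phi(B)-g_h\|\le C\big(\|\Gamma'\eta\|+\|\Delta'\eta\|+\sqrt K\|\Delta\|+\sqrt K\|\Gamma'Z\Gamma\|\big). \tag{4.3}$$

*Proof.* The singular values of $B$ are of order one. The matrix $H$ is within $C(\|\Delta\|+\|Z\|)$ of $\Gamma'\Gamma\Sigma\Gamma'\Gamma\succeq cI$, which gives the first claim.

By the definition of $H$,

$$g_h=B'BH^{-1}B'(M\widehat P)B(B'B)^{-1}g_h .$$

Subtract this from $\Phi(B)$, and use (4.2) and $I-\Gamma'B(B'B)^{-1}=\Delta'B(B'B)^{-1}$. We obtain

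$$\Phi(B)-g_h=B'BH^{-1}B'\Big\{\eta+(\Gamma\Sigma\Delta'-Z)B(B'B)^{-1}g_h\Big\}. \tag{4.4}$$

Now take norms, using $\|g_h\|\le C\sqrt K$ and $\|B'ZB\|\le\|\Gamma'Z\Gamma\|+C\|\Delta\|$. ∎

### 4.3 The stochastic errors

Put $\tau=M\sqrt{\log\nu/\nu}$, which tends to zero. For every $y$,

$$\|u(y)\|=1,\qquad\|\kappa(y)\|^2\le C/\bar h,\qquad\|\Gamma'u(y)\|\le\sqrt{M/K}\,\|G\mathbf 1\|_\infty\le C\sqrt{K/M}.$$

Lemma 3 with $\sigma=b$ therefore gives $\|Z\|_F\le C\tau$ with probability at least $1-2\nu^{-6}$. It also gives

$$\mathbb E\|\Gamma'Z\Gamma\|_F^2\le\frac{CK^2}\nu,\qquad \mathbb E\|\Gamma'\eta\|^2\le\frac{CK^2}{\nu\bar h},\qquad \mathbb E\|\eta\|^2\le\frac{CKM}{\nu\bar h}. \tag{4.5}$$

These bounds suffice when $M\le\nu\bar h$. Case (a) of Theorem 1 also permits smaller bandwidths, and for these we need one more bound.

**Lemma 5.** *Under the conditions of Theorem 1, $\mathbb E\max_m\|\eta_m\|^2\le CK$.*

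*Proof.* By (4.1), it suffices to prove $\mathbb E\max_m\|s_m^\circ\|^2\le C/M$, where $s^\circ=\sum_a\omega_au(z_a)\kappa(y_a)$. Let $q=\sum_a\omega_au(z_a)$. Expanding the square gives

$$\max_m\|s_m^\circ\|^2\le\frac C{\nu\bar h}\max_mq_m+\sum_m\sum_{a\ne b}\omega_a\omega_b\,1\{z_a,z_b\in\mathcal B_m\}\,|\langle\kappa(y_a),\kappa(y_b)\rangle| .$$

For the first term, $\nu\bar h\ge1$ and

$$\mathbb E\max_mq_m\le\max_mp_m+\mathbb E\|q-p\|\le C/M+C/\sqrt\nu\le C/M .$$

For the second term, Young's inequality and Lemma 2 give, for $a\ne b$,

$$\mathbb E|\langle\kappa(y_a),\kappa(y_b)\rangle|\le\max_i\big\||\mathcal K_h|*f_i\big\|^2\le C .$$

By independence, this term has expectation at most $C\sum_mp_m^2\le C/M$. ∎

### 4.4 Proof of Theorem 1

Let $\mathcal E$ be the event on which $\|Z\|_F\le C\tau$ and the hypothesis on $\widehat G$ holds. Then $\mathbb P(\mathcal E^c)=O(\nu^{-5})$.

We always have $\|\widehat G\|^2\le K$ and $\|\hat s\|^2\le C/\bar h$. The bound on $\|A^{-1}\|$ in Section 2.1 then gives

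$$\ell(\hat g,g)\le CKM^4\log^4\nu/\bar h+CK\le C\nu^4. \tag{4.6}$$

Hence $\mathcal E^c$ contributes $O(1/\nu)$ to the risk.

On $\mathcal E$, permute the columns as in the hypothesis, and put $\check G=\widehat G$ in case (a). Let

$$B=\sqrt{M/K}\,\check G,\qquad t=\check G'\mathbf 1,\qquad\text{so that}\quad \widehat G=\check G\operatorname{diag}(t)^{-1}.$$

In both cases, $\|\Delta\|^2\le M\delta^2/K\to0$. In case (a), $t=\mathbf 1$. In case (b), $\|t-\mathbf 1\|^2\le M\delta^2\to0$.

Lemma 4 gives $\widehat G'\widehat P\widehat G\succeq(cK/M^2)I$, so no ridge is added and $\hat g=\operatorname{diag}(t)^{-1}\Phi(B)$. Since $\|g_k\|\le C$ for each $k$,

$$\|\hat g-g\|^2\le C\big(\|\Phi(B)-g_h\|^2+\|g_h-g\|^2+M\delta^2\big).$$

By Lemma 2, (4.3) and (4.5), it remains to show that $\mathbb E[\|\Delta'\eta\|^2 1_{\mathcal E}]\le CM\delta^2$.

- In case (a), use $\|\Delta'\eta\|\le|\Delta|_1\max_m\|\eta_m\|$, $|\Delta|_1^2\le M\delta^2/K$, and Lemma 5.
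- In case (b), use $\|\Delta'\eta\|\le\|\Delta\|\,\|\eta\|$ and $\mathbb E\|\eta\|^2\le CK$, which follows from (4.5).

This completes the proof. ∎

### 4.5 The error for estimating $G$, and proof of Theorem 2

We use the following deterministic result.

**Fact** (Gillis and Vavasis, 2014, Theorem 3). *Let $\widehat R=\Theta V+\mathcal N$, where the rows of $\Theta$ are probability vectors that include $e_1',\dots,e_K'$, and $K\ge2$. Let $V\in\mathbb R^{K\times K}$ be invertible, and put $\varrho=1+80\|V\|^2\|V^{-1}\|^2$. Suppose that all rows of $\mathcal N$ have norm at most $\epsilon$, where $4\varrho\epsilon\sqrt K<\sigma_{\min}(V)$. Then successive projection selects rows that, in some order, are within $\varrho\epsilon$ of the rows of $V$.*

**Lemma 6.** *Let Assumptions 2–3 hold and $\tau\to0$. With probability $1-O(\nu^{-5})$, up to a permutation, the matrix $\check G=\widehat D\widehat\Theta\operatorname{diag}(w)^{-1}$ satisfies $\|\check G-G\|\le C\tau\sqrt{K/M}$.*

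*Proof.* By Assumption 3, $p_m\asymp1/M$. Let

$$D=\operatorname{diag}(p),\qquad \Theta=D^{-1}G\operatorname{diag}(w).$$

The rows of $\Theta$ are probability vectors, and they include every $e_k'$. The singular values of $\Theta$ are of order $\sqrt{M/K}$.

*Step 1: the co-occurrence matrix.* Apply Lemma 3 to $1\{z\in\mathcal B_m\}u(y)$ and to $1\{z\in\mathcal B_m\}$, with $b=1$ and $\sigma^2=p_m$. With probability $1-O(\nu^{-5})$,

$$\|e_m'(\widehat P-P)\|+|\hat p_m-p_m|\le C\tau M^{-3/2}\qquad\text{for all }m .$$

The rest of the proof is deterministic. We have $\hat p_m/p_m=1+O(\tau/\sqrt M)$. The rows of $D^{-1}P$ are probability vectors, so every row of

$$W:=\widehat D^{-1}\widehat P-D^{-1}P$$

has norm at most $C\tau/\sqrt M$.

Also, $\|\widehat P-P\|\le C\tau/M$ and $\lambda_K(P)\ge c/M$. Weyl's inequality gives $\lambda_K(\widehat P)\ge c/M$. Since $\hat p_m\asymp1/M$, the min-max principle gives $\widehat\Lambda\succeq cI$.

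*Step 2: the simplex.* The eigenvector equation reads $\widehat R=\widehat D^{-1}\widehat P\widehat R\widehat\Lambda^{-1}$. Substituting $\widehat D^{-1}\widehat P=\Theta\operatorname{diag}(w)^{-1}\Omega G'+W$ yields

$$\widehat R=\Theta V+\mathcal N,\qquad V=\operatorname{diag}(w)^{-1}\Omega G'\widehat R\widehat\Lambda^{-1},\qquad \mathcal N=W\widehat R\widehat\Lambda^{-1}.$$

The singular values of $\widehat R=\widehat D^{-1/2}\widehat\Xi$ are of order $\sqrt M$. Hence the rows of $\mathcal N$ have norm at most $C\tau$, and $\|\mathcal N\|\le C\tau\sqrt M$. It follows that the singular values of $\Theta V$ are of order $\sqrt M$, and those of $V$ are of order $\sqrt K$.

*Step 3: the barycentric coordinates.* By the Fact, after a permutation, the rows of $\widehat V-V$ have norm at most $C\tau$. (For $K=1$, we have $\widehat V=V=1$.) Thus $\|\widehat V-V\|\le C\tau\sqrt K$ and $\|\widehat V^{-1}\|\le C/\sqrt K$. Each row of

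$$\widehat R\widehat V^{-1}-\Theta=\{\mathcal N+\Theta(V-\widehat V)\}\widehat V^{-1}$$

therefore has norm at most $C\tau/\sqrt K$.

Since $\Theta$ is nonnegative, the same bound holds after the negative entries of $\widehat R\widehat V^{-1}$ are set to zero. The resulting row sums are $1+O(\tau)$. Consequently,

$$\widehat D\widehat\Theta=(I+E_1)D(\Theta+E_2),$$

where $E_1$ is diagonal, $\|E_1\|\le C\tau$, and $\|E_2\|\le C\tau\sqrt{M/K}$. Multiply on the right by $\operatorname{diag}(w)^{-1}$. The claim follows from $G=D\Theta\operatorname{diag}(w)^{-1}$, $\|D\|\le C/M$ and $w_k\asymp1/K$. ∎

*Proof of Theorem 2.* By Lemma 6, case (b) of Theorem 1 applies with

$$M\delta^2=CK\tau^2=CKM^2\log\nu/\nu\to0 .$$

Since $K\le M$, this proves the first bound.

For the second bound, we have $\bar h\asymp(K/\nu)^{d/(2\beta+d)}$. Condition (3.1) implies

$$K^3\log^3\nu=o(\nu),\qquad K\log\nu=o(\nu\bar h),\qquad K\bar h\log^3\nu\to0 .$$

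The first two relations verify the hypotheses. The third shows that $M^2\log\nu/\nu$ is dominated by $K/(\nu\bar h)\asymp(K/\nu)^{2\beta/(2\beta+d)}$. ∎

## 5. Proof of the Minimax Lower Bound

We give the $K$ densities disjoint supports. The conditions on $G$ are then immediate, and so is the treatment of permutations.

*The family.* Let each $\pi_i$ be a vertex of the simplex, with each vertex used $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$ times. Let $\phi$ be a smooth density that is positive exactly on an open cube, is a positive constant on $[0,1]^d$, and satisfies Assumption 1 with $L/2$. A wide dilation of a bump that is flat near the origin has these properties.

Let $\zeta$ be smooth and compactly supported in $(0,1)^d$, with $\int\zeta=0$ and $\int\zeta^2=1$. For a small constant $c_0$, set

$$\gamma=c_0(K/\nu)^{\beta/(2\beta+d)},\qquad J_j=\lceil(c_0/\gamma)^{1/\beta_j}\rceil,\qquad J=\prod_jJ_j\asymp(\nu/K)^{d/(2\beta+d)}.$$

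Divide $[0,1]^d$ into a $J_1\times\dots\times J_d$ grid. Let $\zeta_b$ be $\zeta$ with its argument rescaled to cell $b$, so that $\int\zeta_b^2=1/J$. For $\theta\in\{0,1\}^{K\times J}$, put

$$g_k^\theta(x)=\Big(\phi+\gamma\sum_b\theta_{kb}\zeta_b\Big)(x-x_k),$$

where the shifts $x_k$ make the $K$ supports disjoint.

*The assumptions.* For small $c_0$, each $g_k^\theta$ is a density lying between $\frac12\phi(\cdot-x_k)$ and $\frac32\phi(\cdot-x_k)$. The perturbation is supported in a unit cube, and its $r$th derivative in direction $j$ is bounded by $C\gamma J_j^r$. Its contribution to the left side of Assumption 1 is therefore at most

$$C\gamma J_j^{r_j}\min(1,J_j|t|)\le C\gamma J_j^{\beta_j}|t|^{\beta_j-r_j}\le Cc_0|t|^{\beta_j-r_j}.$$

So Assumption 1 holds for small $c_0$.

Cut the $k$th support into $\lfloor M/K\rfloor$ or $\lceil M/K\rceil$ bins of equal $\phi(\cdot-x_k)$-mass, using $M$ bins in total. Attach the rest of $\mathbb R^d$ to any bin. For every $\theta$, each row of $G$ has exactly one nonzero entry, and this entry lies in $[K/(4M),3K/M]$. Both $G'G$ and $\Pi'\Pi$ are diagonal, and Assumptions 2–3 follow.

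*The testing bound.* Flipping $\theta_{kb}$ changes the law of at most $C\nu/K$ samples. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, we find that neighboring hypotheses have divergence at most

$$C(\nu/K)\gamma^2/J\le Cc_0^2\le1/2 .$$

Assouad's lemma (Tsybakov, 2009, Theorem 2.12) states that, on a hypercube of dimension $m$ whose neighbors have divergence at most $1/2$, every estimator has worst-case expected Hamming error at least $m/4$. Here $m=KJ$.

Because the supports are disjoint, the identity permutation attains $\ell(g^\theta,g^{\tilde\theta})$. Hence

$$\ell(g^\theta,g^{\tilde\theta})=(\gamma^2/J)\,|\theta-\tilde\theta|_1 .$$

Given any $\hat g$, let $\hat\theta$ minimize $\ell(\hat g,g^\theta)$ over $\theta$. The triangle inequality for $\sqrt\ell$ gives $\ell(g^{\hat\theta},g^\theta)\le4\,\ell(\hat g,g^\theta)$. Therefore

$$\max_\theta\mathbb E_\theta\,\ell(\hat g,g^\theta)\ge\frac14\cdot\frac{\gamma^2}J\cdot\frac{KJ}4=\frac{K\gamma^2}{16},$$

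which proves Theorem 3. ∎

For this family, $\int gg'$ is diagonal with entries of order one, $\bar g$ is bounded, and the anchor regions are cubes as large as we wish. For bounded $K$, it therefore also satisfies the printed assumptions of FKS, with suitable constants.

## 6. Discussion

The proof uses the topic modeling step only through a spectral-norm bound on $\widehat G$, and only up to the scale of its columns. For $M\asymp K\log\nu$, that step adds $K^3\log^3\nu/\nu$ to the risk, compared with $K^4/\nu$ times logarithms in FKS. Their conditions $N\ge\log n$ and $\log N=O(\log n)$ are not needed.

FKS also state an $\ell^1$ bound for Topic-SCORE with a general vocabulary size. The density problem does not require it, and we have not reproved it. We do not know whether the range (3.1) is the largest on which the optimal rate can be attained.

## Appendix A. The Choice of Bins

*Proof of Lemma 1.* For the first claim, list $S_1,\dots,S_K$ and then the rest of $\mathbb R^d$. Cut this list into $M$ consecutive bins of $\bar g$-mass $1/M$, which is possible because $\bar g$ has no atoms. For the second claim, replace $S_k$ by the given interval.

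In both cases, every row sum of $G$ is of order $K/M$. Since the column sums equal one, $\|G\|^2\le CK/M$.

At most two bins meet $S_k$ without being contained in it. The bins contained in $S_k$ thus carry $g_k$-mass at least $a-CK/M\ge a/2$. Each of them is an anchor bin with $G_{mk}\ge cK/M$. Keeping only these rows of $G$ gives $G'G\succeq(caK/M)I$. ∎

*Proof of Corollary 1.* The family in Section 5 lies in the stated class, which gives the lower bound.

For the upper bound, take $M\asymp K\log\nu$ and reserve $\lfloor N_i/3\rfloor$ samples from each group. Let $\widehat F$ be the average of the $n$ empirical distribution functions of the reserved samples. Its mean $F$ has density $\sum_kw_kg_k\asymp\bar g$.

Apply Hoeffding's inequality at the $j/(8M)$ quantiles of $F$, and use monotonicity. This gives $\sup|\widehat F-F|\le1/(4M)$, except with probability at most $16Me^{-c\nu/M^2}=O(\nu^{-5})$. On this event, the $m/M$ quantiles of $\widehat F$ cut the line into intervals of $F$-mass between $1/(2M)$ and $3/(2M)$.

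Condition on the reserved samples, and apply Lemma 1 and Theorem 2 to the remaining samples. The exceptional event contributes $O(1/\nu)$ by (4.6), which holds for every partition. ∎
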